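\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Automorphisms of generalized Baumslag--Solitar groups]{Finiteness
properties of automorphism groups of generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

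\begin{abstract}
Let $G$ be a non-solvable generalized Baumslag--Solitar group whose graph has
first Betti number $b$. We show that $\Out(G)$ is of type $\F_\infty$ if and
only if it is of type $\FP_b$, and that this happens exactly when $G$ has
finitely many reduced labeled graphs. For $b=1$ this decides when $\Out(G)$ is
finitely generated, extending the theorem of Collins--Levin and Clay on
$BS(p,q)$. The degree $b$ is optimal up to a constant factor: we give groups
$G_n$, with $b=n+1$, such that $\Out(G_n)$ is of type $\F_k$ for $n\ge 13k+3$
but is not of type $\FP_n$. We also show that $\Out(G)$ always acts on a finite
dimensional contractible complex with virtually abelian stabilizers.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{generalized Baumslag--Solitar (GBS) group} is the fundamental group of
a finite graph of infinite cyclic groups. A single loop gives the classical
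groups
\[ BS(p,q)=\la x,t \mid tx^pt^{-1}=x^q\ra . \]
Let $G$ be a non-solvable GBS group. The first Betti number $b$ of the graph
then depends only on $G$. We study the finiteness properties of $\Out(G)$.
These are the same as those of $\Aut(G)$, since the group of inner
automorphisms is of type $\F_\infty$.

For $BS(p,q)$ with $|q|\ge p>1$, the group $\Out(G)$ is finitely generated
unless $p$ properly divides $q$ \cite{Co,GHMR}. Collins and Levin \cite{CL}
showed that in the remaining case it is not. Clay \cite{Cl09} gave a geometric
proof, and recovered their presentation, by finding an invariant tree in the
deformation space of $G$. Andrew, Hughes and Valiunas \cite{AHV} recently
extended his method to HNN extensions of $\Z^m$. For larger graphs, Levitt
\cite{Le} decided finite generation when $\Out(G)$ has no non-abelian free
subgroup. Building on \cite{Fo06,Le}, Clay and Forester \cite{CF} proved that
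$\Out(G)$ is of type $\F_\infty$ if $G$ has only finitely many reduced labeled
graphs, and they gave an algorithm to test this condition.

Our first result, Theorem \ref{th:criterion}, is a strong converse to their
theorem: \emph{if $G$ has infinitely many reduced labeled graphs, then
$\Out(G)$ is not of type $\FP_b$}. This determines all non-solvable GBS groups
with $\Out(G)$ of type $\F_\infty$. It also decides finite generation when
$b\le1$ and finite presentability when $b\le 2$. Clay's theorem on infinite
generation is the case of a single loop. The proof uses a volume preserving
affine action in which twists act as translations.

The classical case suggests that finite generation alone might force type
$\F_\infty$. Our second result, Theorem \ref{th:examples}, shows that no
property $\F_k$ does. Let
\begin{equation}\label{eq:Gn}
G_n=\la x,t,y_1,\dots,y_n \mid txt^{-1}=x^2,\ y_ix^3y_i^{-1}=x^3\ra .
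\end{equation}
Then \emph{$\Out(G_n)$ is of type $\F_k$ if $n\ge13k+3$, and it is not of type
$\FP_n$}. So for infinitely many $k$ there is a GBS group whose outer
automorphism group is of type $\F_k$ but not $\F_{k+1}$. As $G_n$ has $b=n+1$,
the degree in the first result has the right order of growth. We do not
determine the exact finiteness length of $\Out(G_n)$. The idea behind the proof,
that a family of graphs with few parameters has many edges to spare, goes back
to Hatcher and Vogtmann \cite{HV}.

Along the way we generalize Clay's tree. Finite dimensional retracts of the
deformation space are known when it is non-ascending \cite{GL07,Cl09} or when
$b\le1$ \cite{Cl09}, but the retracts constructed there can be infinite
dimensional in general. By allowing solvable vertex groups we obtain, for every
$G$, a finite dimensional contractible complex on which $\Out(G)$ acts with
virtually abelian stabilizers (Theorem \ref{th:fd}).

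\section{Deformation spaces of GBS trees}\label{sc:ds}

\subsection{Definitions}\label{ssc:def}

Let $G$ be a \emph{non-elementary} GBS group, that is, one other than $\Z$,
$\Z^2$ and the Klein bottle group. A \emph{GBS tree} is a minimal $G$--tree $T$
with infinite cyclic stabilizers and no inversions. We assume that it has no
\emph{subdivision vertex}, meaning a vertex of valence two whose stabilizer
fixes both edges. The quotient $\Gamma=T/G$ is a \emph{labeled graph}: for an
oriented edge $e$, the inclusion $G_e\to G_{o(e)}$ is multiplication by an
integer $\lambda(e)$. We also call $e$ an \emph{end}, at $o(e)$, of the
underlying edge. The end is \emph{full} if $\lambda(e)=\pm1$.

An edge that has a full end and is not a loop can be collapsed to give another
GBS tree. If there is no such edge, $T$ is \emph{reduced}. We write $T\ge T'$,
and call $T$ an \emph{expansion} of $T'$, if $T$ collapses to $T'$. An
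\emph{ascending loop} is a loop with labels $1$ and $m$, where $|m|\ge2$.
Sliding another end around such a loop multiplies its label by $m$.

The \emph{deformation space} $\DS$ is the space of metric GBS trees with the
weak topology. It is a locally finite union of open cones, indexed by the poset
of GBS trees. A set of trees that is closed under expansion determines an open
subset of $\DS$, which deformation retracts onto the order complex of the set.
We use the same symbol for all three. We need the following facts.

\begin{itemize}
\item[(D1)] Any two GBS trees have the same elliptic subgroups and are related
by expansions and collapses \cite{Fo02}.
\item[(D2)] $\DS$ is contractible \cite[Theorem 6.1]{GL07}; see also
\cite{Cl05}.
\item[(D3)] The stabilizer of a GBS tree in $\Out(G)$ is finitely generated and
virtually abelian \cite[Theorem 1.1]{Le}.
\item[(D4)] If no reduced labeled graph has an ascending loop, then any two
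reduced trees are related by slides \cite[Theorem 7.2]{GL07}. So they have the
same vertex stabilizers and the same number of edge orbits.
\end{itemize}

From now on $G$ is non-solvable. A set $\sigma$ of edges of $\Gamma$ defines a
splitting of $G$, by collapsing the other edges. Distinct edges define distinct
one-edge splittings, and these determine the splitting defined by $\sigma$
\cite[Appendix A]{GL17}. We may therefore speak of the same edge in different
trees. Let $\DS_\sigma$ be the open set of trees containing the edges $\sigma$.
The graph $\Gamma-\sigma$ is obtained by deleting the open edges of $\sigma$.

\begin{lemma}\label{lm:star}
If each component of $\Gamma-\sigma$ has cyclic or non-elementary fundamental
group, then $\DS_\sigma$ is contractible.
\end{lemma}

\begin{proof}
Call these groups $H_i$. A tree in $\DS_\sigma$ is assembled from $H_i$--trees
by attaching each end of each $e\in\sigma$ at a point fixed by $G_e$. Shrink
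each $H_i$--tree to its minimal subtree, or to a point if $H_i$ is cyclic, and
give the edges of $\sigma$ length one. This retracts $\DS_\sigma$ onto a
subspace whose points consist of a point in the product of the deformation
spaces of the non-elementary $H_i$, together with attaching points. The
projection to the product has a section: choose base points continuously,
patching local choices along geodesics, and project them to the fixed subtrees
of the edge groups. Moving the attaching points along geodesics retracts the
subspace onto this section. Now apply (D2).
\end{proof}

\subsection{A finite dimensional complex}

Let $\mu$ be the number of conjugacy classes of maximal elliptic subgroups. Such
a subgroup is a vertex stabilizer in every GBS tree, so $\mu$ is finite.

\begin{theorem}\label{th:fd}
$\Out(G)$ acts with virtually abelian stabilizers on a contractible simplicial
complex of dimension at most $2b+\mu-2$.
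\end{theorem}

\begin{proof}
Let $\overline K$ be the poset of trees that are obtained by collapsing edges of
GBS trees and whose vertex groups are cyclic or isomorphic to some $BS(1,m)$
with $|m|\ge2$. By Lemma \ref{lm:star} and Quillen's fiber lemma \cite{Qu}, it is
homotopy equivalent to $\DS$.

Let $S\to S'$ be a collapse in $\overline K$, and let $v$ be a vertex with cyclic
group at which no full end is collapsed. We claim that its image $v'$ has the
same stabilizer and the same full ends. Indeed $G_{v'}$ fixes a vertex or a
point at infinity of the preimage of $v'$, and $G_v$ fixes the geodesic from $v$
to it. So $G_{v'}$ fixes $v$. The stabilizer of any other vertex in the preimage
fixes a collapsed edge at $v$, hence is a proper subgroup of $G_v$. This proves
the claim.

Call an end \emph{forced} if it is the only full end at a vertex with cyclic
group. Let $h(S)$ be obtained by collapsing all edges with a forced end. Direct
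these edges away from their forced ends. Each vertex has at most one outgoing
edge, so each component of their union flows to a vertex or to a directed
circuit. Its group is a vertex group of $S$ in the first case, and some
$BS(1,m)$ with $|m|\ge 2$ in the second. Thus $h(S)\in\overline K$, and by the
claim $h$ preserves the order. Iterating $h$ until it stabilizes gives a poset
map below the identity. Hence the subposet $J$ of trees without forced ends is
contractible \cite{Qu}.

Let $S\in J$ have $\beta$ orbits of vertices with non-cyclic group, and $\nu$
orbits of vertices with cyclic group and no full end. The latter groups are
maximal elliptic and pairwise non-conjugate, so $\nu\le\mu$. The graph $S/G$ has
Betti number $b-\beta$, and its other vertices have valence at least three. So
it has at most $3(b-\beta)+2(\beta+\nu)-3$ edges. By the claim, the $\nu$
vertices stay distinct and cyclic in any collapse of $S$ in $J$. Such a collapse
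therefore has at least $b+\nu-1$ edges. Thus $\dim J\le 2b+\mu-2$.

A finite index subgroup of the stabilizer of $S$ acts trivially on $S/G$ and
maps to $\prod_v\Out(G_v)$. The image is finite. Indeed, an automorphism of
$BS(1,m)$ preserving the conjugacy class of an edge group acts on $\Z[1/m]$ by
some $\pm m^j$, and $\Z[1/m]/(m-1)$ is finite. The kernel is virtually a
quotient of the product of the centralizers of the edge groups in the vertex
groups \cite[Section 3]{Le}, and these centralizers are abelian.
\end{proof}

For $BS(p,q)$ we have $b=\mu=1$, so the complex is a tree.

\section{When $\Out(G)$ is of type $\F_\infty$}\label{sc:criterion}

\subsection{An affine action}

Non-trivial elliptic subgroups are commensurable, so the lines $\la a\ra\otimes\Q$
are all identified with a single line $L$. Write $[a]\in L$ for the vector given
by an elliptic element $a$. The group $\Aut(G)$ acts on $L$. So does $G$, by
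conjugation, and elliptic elements act trivially. Until Theorem
\ref{th:criterion} we assume that $G$ acts non-trivially on $L$. In particular
$b\ge1$.

Let $\mathcal A$ be the set of cocycles $c\colon G\to L$ such that $c(a)=[a]$ for
every elliptic $a$. In the presentation of $G$ given by a maximal subtree of
$\Gamma$, the values of $c$ on the $b$ stable letters can be chosen freely. So
$\mathcal A$ is an affine space over the $b$--dimensional space $Z^1$ of cocycles
vanishing on elliptic elements. The group $\Aut(G)$ acts affinely on $\mathcal A$
by $\phi\cdot c=\phi\circ c\circ\phi^{-1}$. Put $\partial\ell(g)=g\ell-\ell$ for
$\ell\in L$. Conjugation by $g$ sends $c$ to $c+\partial(c(g))$. Hence $\Out(G)$
acts on $\mathcal A/\partial L$, an affine space over the $(b-1)$--dimensional
space $H^1=Z^1/\partial L$.

For a GBS tree $T$, let $\delta\colon C^0\to C^1$ be the complex of equivariant
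$L$--valued cochains on $T$. Integration along the paths $[r,gr]$, for a base
vertex $r$, maps $C^1$ onto $Z^1$ and identifies $C^1/\delta C^0$ with $H^1$.
Each vertex or edge of $\Gamma$ gives a cochain, well defined up to sign, that is
supported on that orbit and assigns to each cell the vector of a generator of
its stabilizer. These cochains form bases of $C^0$ and $C^1$. In these bases an
end $e$ at $v$ contributes $\pm e/\lambda(e)$ to $\delta v$. Define a volume on
$H^1$ by
\[
\vol(\omega_1,\dots,\omega_{b-1})=
\bigl|\det\bigl((\delta v)_{v\in V(\Gamma)},\omega_1,\dots,\omega_{b-1}\bigr)\bigr| .
\]

\begin{lemma}
This volume does not depend on $T$. Hence $\Out(G)$ preserves it.
\end{lemma}

\begin{proof}
By (D1) it suffices to consider the collapse $T\to T'$ of an edge $e$ that is
full at $v$. Pullback embeds the complex of $T'$ in that of $T$, compatibly with
the maps to $H^1$. It sends basis vectors to basis vectors, up to adding a
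multiple of $v$ to one of them. The quotient complex is $v\mapsto\pm e$. So the
two determinants agree.
\end{proof}

For a non-trivial elliptic element $a$, let $\Aut(G,a)$ be its stabilizer in
$\Aut(G)$. This group fixes $\partial[a]$. It therefore preserves the volume
$\vol_a$ on $Z^1$ determined by $\vol$ and the basis $\partial[a]$ of $\partial L$.
If $a$ generates $G_r$, then $\partial[a]$ is represented by $\pm\delta r$, so
\[
\vol_a(\omega_1,\dots,\omega_b)=
\bigl|\det\bigl((\delta v)_{v\ne r},\omega_1,\dots,\omega_b\bigr)\bigr| .
\]

\subsection{Covolumes of twists}

Let a group $\Lambda$ act on a rational affine space of dimension $d\ge1$,
preserving a volume. If $d$ commuting elements act as translations, we call the
volume spanned by their translation vectors a \emph{covolume} of $\Lambda$.

\begin{lemma}\label{lm:class}
If $\Lambda$ is of type $\FP_d$, its non-zero covolumes are bounded away from
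zero.
\end{lemma}

\begin{proof}
Passing to a subgroup of index at most two, assume that $\Lambda$ preserves
orientation. Fix a point $p$. The signed volume of the simplex
$(\gamma_0p,\dots,\gamma_dp)$ is an invariant cocycle, so it defines a
homomorphism $H_d(\Lambda;\Z)\to\Q$. Commuting elements $\gamma_1,\dots,\gamma_d$
give the cycle $\sum_\pi\operatorname{sgn}(\pi)[\gamma_{\pi(1)}|\cdots|\gamma_{\pi(d)}]$.
If they act as translations, its value is their covolume, up to sign. Since
$H_d(\Lambda;\Z)$ is finitely generated, its image in $\Q$ is cyclic.
\end{proof}

\begin{lemma}\label{lm:twists}
Let $e$ be an oriented edge of a labeled graph for $G$, with terminal vertex $r$.
\begin{enumerate}
\item If $a$ generates $G_r$, then $\Aut(G,a)$ acting on $\mathcal A$ has a
covolume $1/N$, where $N$ is a positive multiple of $\lambda(e)$.
\item If $r$ carries an ascending loop other than $e$, with labels $1$ and $m$,
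and $b\ge2$, then $\Out(G)$ acting on $\mathcal A/\partial L$ has a covolume
$|m-1|/N$, where $N$ is a positive multiple of $\lambda(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal subtree and orient its edges toward $r$. Orient the other edges
arbitrarily, keeping the orientation of $e$. An edge $f$ outside the subtree has
a stable letter $t_f$ that conjugates a subgroup of the terminal vertex group
into $G_{o(f)}=\la x_{o(f)}\ra$. The twist $t_f\mapsto x_{o(f)}t_f$ fixes all
other generators. These $b$ twists commute and fix $a$. Since
$c(x_{o(f)}t_f)=[x_{o(f)}]+c(t_f)$, the twist translates $\mathcal A$ by
$\pm f/\lambda(f)$.

Match each vertex $v\ne r$ with the edge $f$ of the subtree that starts at $v$.
The corresponding block of $\delta$ is triangular with diagonal entries
$\pm1/\lambda(f)$. So the covolume is $\prod_f|\lambda(f)|^{-1}$, the product
over all edges with the chosen orientations. This proves (1). For (2), omit the
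twist of the ascending loop and match that loop with $r$. Its diagonal entry is
$\pm(1-1/m)$.
\end{proof}

\begin{lemma}\label{lm:based}
Let $T$ be reduced, let $r$ be a vertex that carries no ascending loop, and let
$a$ generate $G_r$. If $\Out(G)$ is of type $\FP_d$, then so is $\Aut(G,a)$.
\end{lemma}

\begin{proof}
Every full end at $r$ belongs to a loop with labels $\pm1$. So every cell of
$\Fix(a)$ has stabilizer exactly $\la a\ra$. In particular $\la a\ra$ is maximal
elliptic. As $\mu$ is finite, $\Aut(G,a)$ maps onto a finite index subgroup of
$\Out(G)$. The center of $G$ is trivial, since $G$ acts non-trivially on $L$, so
the kernel is the centralizer of $a$. Two cells of $\Fix(a)$ in the same
$G$--orbit are in the same orbit of the normalizer of $\la a\ra$. Hence the
centralizer acts cocompactly on $\Fix(a)$ with cyclic stabilizers, and is of type
$\F_\infty$.
\end{proof}

\subsection{The criterion}

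\begin{theorem}\label{th:criterion}
Let $G$ be a non-solvable GBS group with Betti number $b$, and let $T$ be a
reduced GBS tree. The following are equivalent.
\begin{enumerate}
\item No edge stabilizer of $T$ is conjugate to a proper subgroup of itself.
\item $G$ has only finitely many reduced labeled graphs.
\item $\Out(G)$ is of type $\F_\infty$.
\item $\Out(G)$ is of type $\FP_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clay and Forester \cite[Section 3]{CF} proved (1)$\Leftrightarrow$(2)$\Rightarrow$(3),
and (3)$\Rightarrow$(4) is trivial. If $G$ acts trivially on $L$, then (1) holds.
So assume that the action is non-trivial and that (4) holds. We prove (2).

Suppose that some reduced labeled graph has an ascending loop at a vertex $v$.
As $G$ is non-solvable, another edge $e$ starts at $v$. Let $r$ be its terminal
vertex. Sliding $e$ around the loop makes $|\lambda(e)|$ arbitrarily large, and
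changes no other label and no vertex stabilizer.

If $r$ carries an ascending loop, then it carries one other than $e$, and $b\ge2$.
Lemmas \ref{lm:class} and \ref{lm:twists}(2) show that $\Out(G)$ is not of type
$\FP_{b-1}$. If $r$ carries no ascending loop, let $a$ generate $G_r$. Lemmas
\ref{lm:class} and \ref{lm:twists}(1) show that $\Aut(G,a)$ is not of type
$\FP_b$, so by Lemma \ref{lm:based} neither is $\Out(G)$. Both cases contradict
(4).

Thus no reduced labeled graph has an ascending loop. By (D4), all reduced graphs
have the same number of edges and, up to conjugacy, the same vertex groups
$\la a_1\ra,\dots,\la a_j\ra$. Each $\Aut(G,a_i)$ is of type $\FP_b$ by Lemma
\ref{lm:based}. Lemmas \ref{lm:class} and \ref{lm:twists}(1) now bound every label
of every reduced graph, which gives (2).
\end{proof}

\section{Connectivity lemmas}\label{sc:tools}

The rest of the paper concerns the groups $G_n$. Fix $k\ge1$. We first collect
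some facts from combinatorial topology. The first is the connectivity version of
Quillen's fiber lemma \cite{Qu,Bj03}.

\begin{lemma}\label{lm:fiber}
Let $P$ and $Q$ be posets. Let $Q_p\subseteq Q$, for $p\in P$, be
$(k-1)$--connected subposets that increase with $p$, or that decrease with $p$.
Then the projection $\{(p,q):q\in Q_p\}\to P$ is an isomorphism on $\pi_i$ for
$i<k$.
\end{lemma}

For a simplicial complex $R$ and $M\ge1$, let $R^{\ge M}$ be the poset of
simplices with at least $M$ vertices. We count the empty set as a simplex, with
link $R$.

\begin{lemma}\label{lm:rank}
If all simplices with fewer than $M$ vertices have $(k-1)$--connected links, then
$R^{\ge M}$ is $(k-1)$--connected.
\end{lemma}

\begin{proof}
We have $R^{\ge1}\cong R$, and for $j<M$ the poset $R^{\ge j}$ is obtained from
$R^{\ge j+1}$ by coning off such links.
\end{proof}

We identify a matroid with its complex of independent sets. A matroid of rank $r$
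is $(r-2)$--connected, and its links are matroids \cite{Bj95}. For example, the
sets of edges whose removal does not disconnect a graph form its \emph{cographic}
matroid. The next lemma is due to Aharoni and Berger \cite{AB}.

\begin{lemma}\label{lm:two}
If two matroids on a finite set have a common independent set $I$ of size at
least $2k+1$, then their intersection is $(k-1)$--connected.
\end{lemma}

\begin{proof}
Induct on the size of the ground set, allowing the trivial case $k=0$. If the
intersection is not the simplex $I$, take a vertex $v\notin I$. Deleting $v$
leaves a $(k-1)$--connected complex. The link of $v$ is the intersection of two
matroids, and has a simplex containing all but two elements of $I$. So it is
$(k-2)$--connected.
\end{proof}

The following is a variant of a computation of Babson and Kozlov \cite{BK}.

\begin{lemma}\label{lm:quota}
Let $S_1,\dots,S_M$ be sets. In each $S_e$ let disjoint non-empty subsets
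$S_e^1,\dots,S_e^r$ be given. Let $d_1,\dots,d_r\ge0$ be integers with sum $d$.
Let $P$ be the poset of partial functions $e\mapsto\alpha(e)\in S_e$ such that,
for each $i$, at least $d_i$ indices $e$ have $\alpha(e)\in S_e^i$. Then $P$ is
$(M-d-1)$--connected.
\end{lemma}

\begin{proof}
If $d=0$ then $P$ has a least element, and if $d>M$ there is nothing to prove.
Otherwise, forgetting the values that lie in no $S^i_e$ with $d_i>0$ is a
deformation retraction, so assume that there are none. Let $P_0$ consist of the
functions undefined at $M$. By induction it is $(M-d-2)$--connected. For $y\in S_M$,
the poset $P_y=P_0\cup\{\alpha:\alpha(M)=y\}$ retracts onto its second part, which
is $(M-d-1)$--connected by induction. The $P_y$ cover $P$, and any two meet in $P_0$.
\end{proof}

\begin{lemma}\label{lm:selection}
Let $Z$ be a compact polyhedron of dimension at most $k$, and let $\Delta$ be a
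finite dimensional simplicial complex. Let $\Delta(z)$, for $z\in Z$, be
$(k-1)$--connected subcomplexes such that each simplex lies in $\Delta(z)$ for an
open set of $z$. Let $Z_0\subseteq Z$ be closed, and let $v_0$ be a vertex lying in
$\Delta(z)$ for all $z\in Z_0$. Then there is a continuous map $g\colon Z\to\Delta$,
equal to $v_0$ on $Z_0$, that sends a neighborhood of each $z$ into a single simplex
of $\Delta(z)$.
\end{lemma}

\begin{proof}
In the $\ell^1$ metric, $\Delta$ is complete and its subcomplexes form an
equi-locally contractible family of closed sets. The assignment $z\mapsto\Delta(z)$
is lower semicontinuous. Michael's theorem \cite[Theorem 1.2]{Mi} says that for such
a family with $(k-1)$--connected values, over a paracompact space of dimension at
most $k$, a continuous selection on a closed subset extends to the whole space. So
there is a continuous $g$ with $g(z)\in\Delta(z)$ and $g(Z_0)=v_0$. Now subtract
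$1/(\dim\Delta+2)$ from each barycentric coordinate, replace negative values by zero,
and renormalize.
\end{proof}

\section{The canonical deformation space for $G_n$}\label{sc:space}

\subsection{Labeled graphs for $G_n$}

Let $G=G_n$ and $B=\la x,t\ra\cong BS(1,2)$. Conjugation multiplies $L$ by powers of
$2$. So each non-trivial elliptic subgroup is conjugate to $\la x^m\ra$ for a unique
odd $m\ge1$, which we call its \emph{type}.

\begin{lemma}\label{lm:types}
In a GBS tree for $G$, every stabilizer has type $1$ or $3$. The cells of type $1$ in
$\Gamma$ form a circuit $C$ with collapsible trees attached. One label on $C$ is
$\pm2$ and the others are $\pm1$.
\end{lemma}

\begin{proof}
An equivariant map from the tree of \eqref{eq:Gn} to $T$ is onto, so every edge of
$T$ is fixed by a conjugate of $x^3$. This gives the first statement. Now regard $G$
as a multiple HNN extension of $B$. Its edge groups have type $3$, so a subgroup of
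type $1$ fixes exactly one vertex of its Bass--Serre tree. The cells of $T$ whose
stabilizers have type $1$ and lie in $B$ form the subtree $Y=\bigcup_j\Fix(x^{2^j})$,
and $gY\cap Y=\emptyset$ for $g\notin B$. So the cells of type $1$ in $\Gamma$ form
$Y/B$, a possibly non-minimal labeled graph for $BS(1,2)$. As $B$ fixes a point at
infinity, its minimal part is a circuit as described.
\end{proof}

All powers of an automorphism send $\la x\ra$ to groups of type $1$ or $3$. So
automorphisms act on $L$ by powers of $2$, up to sign, and preserve types. Let
$X\subseteq\DS$ consist of the trees in which all edges outside $C$ have type $3$. It
is invariant under $\Out(G)$. For a set $\sigma$ of edges of type $3$, shrinking the
attached trees retracts $\DS_\sigma$ onto $X_\sigma=X\cap\DS_\sigma$. From now on all
trees and expansions are taken in $X$. Every $\Gamma$ has $n$ more edges than vertices.

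For a point or edge $p$, let $D_p$ be the largest subgroup of type $3$ in $G_p$. The
\emph{exponent} of an end $e$ is $\log_2[D_{o(e)}:D_e]$, the $2$--adic valuation of
its label. An edge is \emph{flat} if both its exponents are zero. An edge path is
\emph{directed} if each of its edges has exponent zero at its origin. Along a directed
path the groups $D_p$ increase, and they increase strictly exactly across the non-flat
edges. The circuit $C$ is directed and has one non-flat edge.

We apply these terms to subgraphs $\Theta=\Gamma-\sigma$ containing $C$, and we regard
any point of an edge as a vertex when convenient. The \emph{flat components} of
$\Theta$ are the components of the union of its vertices and flat edges. Let
$F(\Theta)$ be the one that contains the vertices of $C$. A \emph{strong component} is
a maximal set of vertices joined to each other by directed paths. It is a \emph{sink}
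if no directed path leaves it. The \emph{core} of a connected $\Theta$ is the image of
the minimal subtree of its fundamental group. The rest of $\Theta$ consists of hanging
trees directed toward the core.

Let $T'\ge T$ and let $v$ be a vertex of $T$. Its preimage is a finite tree containing
a vertex $v'$ fixed by $G_v$. The stabilizer of any vertex of this tree fixes the path
to $v'$. This gives the following principle.
\begin{itemize}
\item[(E)] An end of exponent $a$ at $v$ is joined to $v'$ in $T'$ by a directed path
of collapsed edges. Its exponent in $T'$ and the exponents on this path add up to $a$.
\end{itemize}
So under expansion, directed paths lift to directed paths with the same total exponent,
and flat paths lift to flat paths. In particular, the set $X^1$ of trees whose
exponents are all at most $1$ is open.

\begin{lemma}\label{lm:X1}
If $Y\subseteq X$ is closed under expansion, then $Y\cap X^1\to Y$ is a homotopy
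equivalence.
\end{lemma}

\begin{proof}
We claim that the poset $X_{>T}$ is contractible if $T\notin X^1$. Given this, we can
remove the trees outside $X^1$ from any finite poset $X_{\ge T}$, minimal ones first,
without changing its homotopy type. So $X_{\ge T}\cap X^1$ is contractible, and
Quillen's fiber lemma applies.

The poset $X_{>T}$ is the face poset of a finite simplicial complex $K$, whose vertices
are the new edges of the expansions of $T$. Let $e$ be an end of exponent at least $2$
at a vertex $v$ of $T$, and let $H$ have index two in $D_v$. In an expansion, call a new
edge over $v$ \emph{thin} if $H$ does not fix it. Such an edge is not on $C$, so its
stabilizer is a proper subgroup of $H$. Orient it away from $\Fix(H)$. Its \emph{size}
is the number of edges of $T$ at $v$ that lie beyond it.

Let $\epsilon$ be thin or equal to $e$, and suppose that $H$ fixes its origin. Folding
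the initial halves of the edges in $H\epsilon$, equivariantly, produces an edge
$\epsilon^+$ with stabilizer $H$. The splitting $\epsilon^+$ depends only on $\epsilon$,
and may already be present. It has at least two edges of $T$ at $v$ on each side, so it
is a vertex of $K$. It is not thin.

It follows that the vertices of $K$ that are not thin span a cone with apex $e^+$. Add
the thin vertices in order of increasing size. A thin edge between $\epsilon$ and
$\Fix(H)$ has larger size than $\epsilon$. So when $\epsilon$ is added, its link is a
cone with apex $\epsilon^+$. Hence $K$ is contractible.
\end{proof}

\subsection{Moving edges in families}

Let $Z$ be a compact polyhedron of dimension at most $k$. Let $f\colon Z\to X$ be
continuous, with trees $T_z$ and graphs $\Gamma_z$. Suppose that we are given sets
$\sigma^-(z)\subseteq\sigma^+(z)$ of edges of $\Gamma_z$ outside $C$, such that
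\begin{equation}\label{eq:semi}
\sigma^-(z_0)\subseteq\sigma^-(z)\quad\text{and}\quad
\sigma^+(z)\subseteq\sigma^+(z_0)\quad\text{for $z$ near $z_0$.}
\end{equation}
By compactness the union $E$ of the sets $\sigma^+(z)$ is finite.

A \emph{move} of an edge $e\in E$ over an open set $O\subseteq Z$ consists of two pieces
of data. The first is a set $\sigma$ of edges common to the graphs $\Gamma_z$, $z\in O$,
with $e\in\sigma^-(z)$ and $\sigma^+(z)\subseteq\sigma$ throughout $O$. The second is a
\emph{target} for each end of a lift of $e$. This is a point of $T_z$, depending
continuously on $z\in O$, that is fixed by $G_e$ and lies in the same component of
$T_z-G\sigma$ as that end. Any choice of targets at a point $z_0$, with
$\sigma=\sigma^+(z_0)$, extends to a move near $z_0$: extend the points continuously and
project them to the required subtrees. Each $e\in E$ also has a \emph{trivial move},
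defined on all of $Z$, which does nothing.

To perform a move, slide the ends of $e$ equivariantly along geodesics to their targets.
We may also perform only a fraction of it. After deleting any hanging trees and
subdivision vertices of the whole graph, the result is a tree in $X_\sigma$, depending
continuously on $z$ and the fraction. This deletion preserves all the conditions that we
impose below, so we do not mention it again. A \emph{plan} at $z$ is a set of moves of
distinct edges, all defined at $z$. Plans are ordered by inclusion.

\begin{lemma}\label{lm:move}
For each $z$ let $\Delta(z)$ be a $(k-1)$--connected poset of plans at $z$, such that
each plan lies in $\Delta(z)$ for an open set of $z$. Suppose that the plan consisting
of all trivial moves lies in $\Delta(z)$ for all $z$ in a closed set $Z_0$. Then there is
a homotopy of $f$, relative to $Z_0$, that at each $z$ performs fractions of the moves of
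a plan in $\Delta(z)$. At its end, all the moves of some plan in $\Delta(z)$ are complete.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:selection} to the order complexes. Near a point $z_0$ we have
$g(z)=\sum w_i(z)\alpha_i$ for a chain $\alpha_0\subset\dots\subset\alpha_q$ in
$\Delta(z_0)$. At time $t$, perform the fraction $t\sum_{\alpha_i\ni m}w_i(z)$ of each
move $m\in\alpha_q$. The edges being moved lie in $\sigma^+(z_0)$, and their ends travel
in the complement of $\sigma^+(z_0)$. So the moves can be performed simultaneously and
continuously. At $t=1$, the smallest $\alpha_i$ with $w_i(z_0)>0$ is complete at $z_0$.
\end{proof}

\subsection{The complex of removable edges}

Call a vertex \emph{stuck} if every directed path from it is flat. A set $\sigma$ of
edges outside $C$ is \emph{removable} if $\Gamma-\sigma$ has no stuck vertex. A vertex $v$
is stuck exactly when $D_v$ is maximal among the subgroups of type $3$ in the group of its
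component. Indeed, $D_v$ fixes the path to a fixed point of any larger such subgroup. So
removability depends only on the splitting $\sigma$, and the empty set is removable.

Let $\Sigma'$ be the simplicial complex of all removable sets. Let
$\Sigma\subseteq\Sigma'$ consist of those for which $\Gamma-\sigma$ is connected. If
$\sigma$ is removable, each component of $\Gamma-\sigma$ contains a non-flat directed
circuit, so its group is non-elementary. By Lemma \ref{lm:star}, $X_\sigma$ is
contractible.

\begin{lemma}\label{lm:CM}
The removable sets of a given $\Gamma$ form a matroid of rank $n$. The link of a simplex
$\sigma$ in $\Sigma'$ is $(n-|\sigma|-2)$--connected.
\end{lemma}

\begin{proof}
Detach all ends of positive exponent in $\Gamma$ and attach them to one new vertex. A set
of edges outside $C$ is removable if and only if its removal leaves the new graph
connected. The new graph has Betti number $n$, and $C$ has become an arc. This proves the
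first statement.

Consider the pairs $(T,\rho)$, where $\rho$ is a non-empty simplex in the link of $\sigma$
and $T\in X_{\sigma\cup\rho}$. The projection to the link has contractible fibers. The
fibers of the projection to $X_\sigma$ are matroids of rank $n-|\sigma|$. Apply Lemma
\ref{lm:fiber} to both.
\end{proof}

\begin{lemma}\label{lm:sinks}
Let $\tau\in\Sigma$ and $T\in X_\tau$. Let $j$ be the number of sinks of $\Gamma-\tau$ that
do not contain $C$. Then $\Gamma$ has a set of $n-j$ edges that contains $\tau$ and lies in
$\Sigma$. In particular $j\le n-|\tau|$.
\end{lemma}

\begin{proof}
Keep $C$ and one non-flat embedded directed circuit in each of the $j$ sinks. For every
other vertex, keep the first edge of a shortest directed path in $\Gamma-\tau$ to these
circuits. This gives a spanning subgraph with $j+1$ components, no stuck vertex, and as
many edges as vertices. Keep $j$ more edges of $\Gamma-\tau$ to connect it. The remaining
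edges form the required set.
\end{proof}

\begin{proposition}\label{pr:links}
If $\tau\in\Sigma$ and $|\tau|\le n-4k-2$, then the link of $\tau$ in $\Sigma$ is
$(k-1)$--connected.
\end{proposition}

\begin{proof}
Put $m=n-|\tau|$. Let $P$ be the poset of simplices $\sigma$ in the link of $\tau$ in
$\Sigma'$ with $|\sigma|\ge m-k$. It is $(k-1)$--connected by Lemmas \ref{lm:rank} and
\ref{lm:CM}.

Let $\sigma\in P$ and $T\in X_{\tau\cup\sigma}$, and put $\Theta=\Gamma-(\tau\cup\sigma)$.
Call a strong component of $\Theta$ \emph{recurrent} if it contains a non-flat directed
circuit. Call an edge of $\sigma$ \emph{tight} if it is flat and both its endpoints lie in
recurrent components. Let $Y_\sigma$ be the set of $T$ for which all but at most $k$ edges
of $\sigma$ are tight. It is open by (E), and it decreases as $\sigma$ grows.

\smallskip\noindent\emph{Step 1: $Y_\sigma$ is $(k-1)$--connected.}
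By Lemma \ref{lm:X1}, a sphere of dimension less than $k$ in $Y_\sigma$ can be homotoped into
$Y_\sigma\cap X^1$ and then filled by a disk $Z$ in $X_{\tau\cup\sigma}\cap X^1$. Take
$\sigma^-=\sigma$ and $\sigma^+=\tau\cup\sigma$.

At each $z$, every $e\in\sigma$ has a move that makes it tight. To see this, slide an end
along a directed path to a non-flat directed circuit of $\Theta$, and then backwards around
this circuit. Each non-flat edge crossed backwards lowers the exponent of the end by one, so
the exponent reaches zero. Let $\Delta(z)$ consist of the plans with at least $|\sigma|-k$
moves that leave their edges tight. It is $(k-1)$--connected by Lemma \ref{lm:quota}. Lemma
\ref{lm:move}, with $Z_0=\partial Z$, pushes the disk into $Y_\sigma$.

\smallskip\noindent\emph{Step 2: if $T\in Y_\sigma$, then $\Gamma-\tau$ has at most $2k+1$
sinks.}
If $\Theta$ has $c$ components, its Betti number is at most $k+c$. So it has at most $k+c$
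recurrent components. Some $c-1$ edges of $\sigma$ join the components of $\Theta$ in a tree,
and at least $c-1-k$ of them are tight. So the recurrent components lie in at most $2k+1$
strong components of $\Gamma-\tau$. Each sink of $\Gamma-\tau$ contains a sink of $\Theta$,
which is recurrent.

\smallskip\noindent\emph{Step 3.}
For $T\in Y_\sigma$, let $R(T)$ be the part of the link of $\tau$ in $\Sigma$ formed by edges
of $\Gamma$. It is the intersection of a link in the matroid of Lemma \ref{lm:CM} with the
cographic matroid of $\Gamma-\tau$. By Step 2 and Lemma \ref{lm:sinks} it has a simplex with at
least $m-2k-1\ge2k+1$ vertices. So it is $(k-1)$--connected by Lemma \ref{lm:two}. By Lemma
\ref{lm:fiber}, the poset $Q$ of triples $(\sigma,T,\rho)$ with $\sigma\in P$, $T\in Y_\sigma$
and $\emptyset\ne\rho\in R(T)$ is $(k-1)$--connected.

Let $Q'\subseteq Q$ be defined by $\rho\subseteq\sigma$ and $|\rho|\le k+1$. It projects to the
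$k$--skeleton of the link of $\tau$ in $\Sigma$. The fiber over $\rho$ is $(k-1)$--connected.
This follows from Step 1, since $\{\sigma\in P:\sigma\supseteq\rho\}$ is $(k-1)$--connected by
Lemmas \ref{lm:rank} and \ref{lm:CM}. So the map from $Q'$ to the link is onto on $\pi_i$ for
$i<k$. It factors through $Q$, which proves the proposition.
\end{proof}

\section{Finiteness properties of $\Out(G_n)$}\label{sc:out}

\subsection{States}

In this subsection all exponents are at most $1$. A \emph{unit} edge has exponents $0$ and $1$.
Let $\Theta=\Gamma-\sigma$ be connected and contain $C$, and write $F=F(\Theta)$. A \emph{state}
is a flat component, or an edge whose exponents are both $1$. Let $\st(\Theta)$ be the number of
states of the core of $\Theta$. This is the complexity that we will reduce.

An edge is \emph{short} if it is a flat or unit edge with both endpoints in $F$. The
\emph{excess} $\ex(\Theta)$ is the number of short edges minus the number of vertices of $F$.
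Equivalently, it is the Betti number of $F$ plus the number of short unit edges outside $C$.

The \emph{depth} of an end attached to $\Theta$ at a point $p$ is its exponent plus the least
number of unit edges in a directed path in $\Theta$ from $p$ to $C$. An edge attached to
$\Theta$ is \emph{shallow} if one end has depth $0$ and the other has depth at most $1$.

\begin{lemma}\label{lm:states}
\mbox{}
\begin{enumerate}
\item Expansions in $X^1\cap X_\sigma$ do not increase $\st(\Theta)$ or the depths of the ends of
$\sigma$, and do not decrease $\ex(\Theta)$.
\item Attaching a shallow edge to $\Theta$ does not increase $\st$, and increases $\ex$ by at
least one.
\item If attaching several shallow edges decreases $\st$, then so does attaching some one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement on depth follows from (E). Expanding a flat edge changes neither $\st$ nor $\ex$.
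Expanding a unit edge takes some ends of exponent $1$ at a vertex $w$, attaches them with exponent
$0$ to a new vertex $u$, and joins $u$ to $w$. This merges the states from which those edges come,
and $u$ joins the merged state. If the core uses none of those edges, it does not contain $u$. So
$\st$ does not increase. Short edges stay short, and if one of them now ends at $u$, then the new
edge is short too. So the Betti number of the graph of short edges, which is $\ex+1$, does not
decrease.

(2) The new core consists of the old core, the new edge $e$, and the hanging paths from its ends
to the old core. The path from the end of depth $0$ lies in $F$. The other path has at most one
unit edge, and if it has one then $e$ is flat. So every new vertex is joined to the old core by a
flat path, and no state is created. If both ends of $e$ lie in $F$, then $e$ is short. Otherwise
$e$ is flat and joins $F$ to a flat component that has a unit edge into $F$, and this unit edge
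becomes short. In both cases the excess grows.

(3) Two states of the core have been merged. Every new flat edge has an end in $F$. So one of them
joins $F$ to another flat component that meets the core, and this edge suffices.
\end{proof}

For $T\in X^1$, let $S(T)$ be the complex of sets $\sigma$ of short edges outside $C$ such that
$F(\Gamma)-\sigma$ is connected. It is a matroid of rank $\ex(\Gamma)$.

\begin{lemma}\label{lm:chain}
Let $T_0<\dots<T_p$ be trees in $X^1$ with the same number of states. Then $\bigcap_iS(T_i)$ is a
matroid of rank at least $\ex(\Gamma_0)/2$.
\end{lemma}

\begin{proof}
By (E), $F(\Gamma_i)$ lifts to a connected flat subgraph $F_i$ of $\Gamma_p$. It consists of the
edges of $F(\Gamma_i)$ and, over each vertex $v$, the tree of collapsed cells $c$ with $D_c=D_v$.
We have $F_0\subseteq\dots\subseteq F_p$. A set $\sigma$ of short edges of $\Gamma_0$ outside $C$
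lies in the intersection if and only if all $F_i-\sigma$ are connected. Equivalently, $F_0-\sigma$
and all $(F_i/F_{i-1})-\sigma$ are connected. These are cographic conditions on disjoint sets of
edges, so they define a matroid.

To bound the rank, refine the chain so that each step expands one edge, and start with a basis
$\sigma$ of $S(T_0)$. A flat expansion keeps $\sigma$ independent. In a unit expansion at least two
ends are attached to the new vertex $u$, as $u$ is not a subdivision vertex. They come from a single
state, as no states merge. So $\sigma$ stays independent unless all these edges lie in $\sigma$. In
that case drop one of them from $\sigma$. Each time this happens, at least two unit edges of the
original basis become flat, and they remain flat. So at most half of the basis is dropped.
\end{proof}

Put $N=4k+1$. Let $U$ be the set of $T\in X^1$ such that $\ex(\Gamma)\ge N$ and every vertex has a
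directed path to $C$. Let $U_s\subseteq U$ consist of the trees with at most $s$ states. These sets
are open and invariant under $\Out(G)$.

\begin{proposition}\label{pr:states}
For $s\ge2$ the pair $(U_s,U_{s-1})$ is $k$--connected. Hence so is $(U,U_1)$.
\end{proposition}

\begin{proof}
Call a set $\sigma$ of edges outside $C$ \emph{spare} if, with $\Theta=\Gamma-\sigma$:
\begin{itemize}
\item every vertex has a directed path to $C$ in $\Theta$;
\item every edge of $\sigma$ is shallow with respect to $\Theta$;
\item $\st(\Theta)\le s$ and $\ex(\Theta)\ge N-|\sigma|$.
\end{itemize}
If $T\in U_s$, every simplex of $S(T)$ is spare. By Lemma \ref{lm:states}, spare sets remain spare
under expansion, and moving their edges to other shallow positions gives a tree in $U_s$.

Let $f\colon(D,\partial D)\to(U_s,U_{s-1})$, where $D$ is a disk of dimension at most $k$. We may
assume that $f$ is a simplicial map to the order complex. Then $T_z$ is an expansion of the tree at
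each vertex of the carrier of $z$. Call a vertex of $D$ \emph{high} if its tree has $s$ states. Let
$Z$ be the set where the barycentric coordinates of the high vertices add up to at least $1/2$, and
let $Z_0$ be the set where equality holds. Both $Z_0$ and $D-Z$ map into $U_{s-1}$. So it suffices to
homotope $f|_Z$ into $U_{s-1}$ relative to $Z_0$.

\smallskip\noindent\emph{Step 1: choosing spare edges.}
For $z\in Z$, let $c(z)$ be the set of high vertices whose coordinate is largest among the high
vertices. Put $R(z)=\bigcap_{v\in c(z)}S(T_v)$. Its simplices are spare in $T_z$. Near $z$ the set
$c(z)$ can only shrink, so $R(z)$ can only grow. By Lemma \ref{lm:chain}, $R(z)$ is a matroid of rank
at least $2k+1$. So $R(z)^{\ge k+1}$ is $(k-1)$--connected by Lemma \ref{lm:rank}.

Lemma \ref{lm:selection} gives a continuous choice of a point in the order complex of
$R(z)^{\ge k+1}$. This point is supported on a chain of at most $n$ sets. Let $\sigma^-(z)$ be the
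union of the sets with coordinate greater than $1/(n+1)$. Let $\sigma^+(z)$ be the union of those
with coordinate at least $1/(n+1)$. Then \eqref{eq:semi} holds, $|\sigma^-(z)|\ge k+1$, and
$\sigma^+(z)$ is spare. Write $\Theta_z=\Gamma_z-\sigma^+(z)$.

\smallskip\noindent\emph{Step 2: good moves.}
We allow only trivial moves, and moves that keep their edge shallow with respect to
$\Gamma_z-\sigma$ at all times and at all points of their domain. Here $\sigma$ is the set that comes
with the move. Call an allowed move of $e$ \emph{good} at $z$ if $\st(\Theta_z\cup e')<s$, where $e'$
is $e$ in its final position. For the trivial move of an edge not in $\sigma^+(z)$, this means that
$\st(\Theta_z)<s$. Being good is an open condition on $z$. Indeed, at nearby points the graph is
expanded and some shallow edges are put back, so Lemma \ref{lm:states} applies.

We claim that each $e\in\sigma^-(z)$ has a good move at $z$. If $\st(\Theta_z)<s$, the trivial move
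is good. Otherwise the core of $\Theta_z$ has $s\ge2$ states. Since every vertex has a directed path
to $C$, the core has an edge $\epsilon$ that has an end of exponent $1$ in $F=F(\Theta_z)$ and whose
interior points belong to a state other than $F$.

Keep an end of $e$ of depth $0$ fixed, and move the other end as follows. If it has depth $1$, follow
a directed path to $C$ with the fewest unit edges. If it has depth $0$, go through $F$ to the unit
edge of $C$ and cross it. In both cases the end arrives in $F$ with exponent $1$. Now go through $F$
to $\epsilon$ and enter its interior, where the exponent is $0$. The lifted path is fixed by $G_e$,
and the depth is at most $1$ along it. The same is then true of the geodesic with the same endpoints.
In its final position $e$ is flat and merges two states. Since shallowness is an open condition, this
target extends to an allowed move near $z$, which proves the claim.

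\smallskip\noindent\emph{Step 3.}
Let $\Delta(z)$ be the poset of plans of allowed moves that contain a good move. Forgetting the other
moves retracts it onto the join, over all edges, of their sets of good moves. At least $k+1$ of these
sets are non-empty, so $\Delta(z)$ is $(k-1)$--connected. If $z\in Z_0$, then $\st(\Gamma_z)<s$, so by
Lemma \ref{lm:states}(3) some trivial move is good. Lemma \ref{lm:move} now gives a homotopy relative
to $Z_0$. It stays in $U_s$, because the edges of $\sigma^+(z)$ stay shallow. At its end a good move
is complete at every $z$, so by Lemma \ref{lm:states}(2) it ends in $U_{s-1}$.
\end{proof}

\subsection{Bounds on the finiteness length}

\begin{theorem}\label{th:examples}
Let $n,k\ge1$. The group $\Out(G_n)$ is not of type $\FP_n$. If $n\ge13k+3$, it is of type $\F_k$.
\end{theorem}

\begin{proof}
Write $A=\Out(G_n)$. The labeled graph of \eqref{eq:Gn} has one vertex, carrying an ascending loop
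and $n$ other loops. The first case in the proof of Theorem \ref{th:criterion} shows that $A$ is not
of type $\FP_{b-1}$, and $b-1=n$.

Now let $n\ge13k+3$ and $M=n-4k-1$. By Proposition \ref{pr:links} and Lemma \ref{lm:rank},
$\Sigma^{\ge M}$ is $(k-1)$--connected. For $\sigma\in\Sigma^{\ge M}$, let $W_\sigma$ be the set of
$T\in X_\sigma$ that satisfy the following, where $\Theta=\Gamma-\sigma$ and $F=F(\Theta)$.
\begin{itemize}
\item[(a)] Every vertex has a directed path in $\Theta$ either to $C$, or to an endpoint of a flat
edge of $\sigma$ whose other endpoint is in $F$.
\item[(b)] The Betti number $b_1(F)$ and the number of flat edges of $\sigma$ with both endpoints in
$F$ add up to at least $N$.
\end{itemize}
The set $W_\sigma$ is open by (E), and it decreases as $\sigma$ grows. Also
$W_\sigma\cap X^1\subseteq U$.

We claim that $W_\sigma$ is $(k-1)$--connected. First, any two subgroups of type $3$ in the
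fundamental group $H$ of $\Theta$ are conjugate in $H$. Indeed, such a subgroup fixes a point over a
non-flat directed circuit. So it is conjugate to subgroups of itself whose indices are arbitrarily
large powers of $2$. One of these lies in $D_v$, for a chosen vertex $v$ over $C$. Going around $C$
shows that all subgroups of $D_v$ of $2$--power index are conjugate.

It follows that each end of each edge of $\sigma$ can be moved to any vertex of $\Theta$ and given
exponent zero there. Fill a sphere in $W_\sigma$ by a disk $Z$ in $X_\sigma$ of dimension at most
$k$, and take $\sigma^\pm=\sigma$. Let $\Delta(z)$ consist of the plans that contain
\begin{itemize}
\item for each sink of $\Gamma_z-\sigma$ not containing $C$, a move that ends in a flat edge from
this sink to $F$; and
\item at least $N-b_1(F)$ moves that end in flat edges from $F$ to $F$.
\end{itemize}
These are the plans whose edges, in their final positions, ensure (a) and (b). So membership in
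$\Delta(z)$ is an open condition. By Lemma \ref{lm:sinks} there are at most $4k+1$ such sinks, so at
most $8k+2$ moves are required. As $|\sigma|\ge9k+2$, Lemma \ref{lm:quota} shows that $\Delta(z)$ is
$(k-1)$--connected. Lemma \ref{lm:move}, with $Z_0=\partial Z$, proves the claim.

By Lemmas \ref{lm:fiber} and \ref{lm:X1}, the poset of pairs $(\sigma,T)$ with
$\sigma\in\Sigma^{\ge M}$ and $T\in W_\sigma\cap X^1$ is $(k-1)$--connected. It maps equivariantly to
$U$. So there is an equivariant map to $U$ from the $k$--skeleton of a contractible free
$A$--complex $EA$. By Proposition \ref{pr:states}, this map can be deformed equivariantly into the
order complex of $U_1$.

A labeled graph in $U_1$ has at most $n+1$ non-flat edges, since its flat edges connect all its
vertices. It has no vertex of valence one, as such a vertex would be stuck. Each vertex of valence
two meets a non-flat edge, and all labels divide $6$. So there are finitely many such labeled graphs.
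Trees with the same labeled graph differ by an automorphism, so $A$ acts cocompactly on the order
complex of $U_1$. By (D3), the Borel construction $V=(U_1\times EA)/A$ is homotopy equivalent to a
complex with finite skeleta.

We have shown that the inclusion of the $k$--skeleton in $EA/A$ factors through $V$ up to homotopy.
So $A$ is a quotient of the fundamental group of a component of $V$, and a retract of it if $k\ge2$.
Thus $A$ is finitely generated, and finitely presented if $k\ge2$. For $i<k$ the functor $H_i(A;-)$
is a natural retract of $H_i(V;-)$, so it commutes with direct products. By the Bieri--Eckmann
criterion \cite{BE}, $A$ is of type $\FP_k$. Hence it is of type $\F_k$.
\end{proof}

\begin{question}
The largest $k$ for which $\Out(G_n)$ is of type $\F_k$ lies between $\lfloor(n-3)/13\rfloor$ and
$n-1$. What is its value? More generally, for which GBS groups with $b\ge2$ is $\Out(G)$ finitely
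generated?
\end{question}

\end{document}
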